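# A SHORT PROOF THAT GENERIC REALIZATIONS IN THE HJM-FRAMEWORK ARE AFFINE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. This paper gives an elementary proof of the Filipović–Teichmann classification of generic finite-dimensional realizations (FDRs) of Heath–Jarrow–Morton models. For $d$ driving Brownian motions and non-degenerate functional dependent volatilities, such realizations have dimension at least $d+1$ and are affine. We consider the directions in which a normalized basis of the relevant distribution is constant. One differentiation gives an invariance property of this space of directions, and linear algebra then shows that it is the whole space. No Frobenius theorem is used, and the constant directions are obtained without solving a differential equation.

## 1. INTRODUCTION

This paper is concerned with the shape of finite-dimensional interest rate models of Heath–Jarrow–Morton (HJM) type [13]. Let $r_t(x)$ be the forward rate at time $t$ for time to maturity $x$. The forward curve solves

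$$
dr_t=\big(Ar_t+\alpha_{HJM}(r_t)\big)\,dt+\sum_{j=1}^d\sigma^j(r_t)\,dW^j_t \tag{1.1}
$$

in a separable Hilbert space $H$, where $W$ is a $d$-dimensional Brownian motion. We use the setting of Filipović and Teichmann [8]; see [7] for examples.

(H1) The elements of $H$ are continuous functions on $\mathbb R_{\ge0}$, and point evaluations are continuous on $H$.

(H2) The shifts $S(t)h=h(t+\cdot)$ are a $C_0$-semigroup on $H$.

(H3) For some closed subspace $H_0$, the product $\mathcal S(f,g)=f\int_0^{\,\cdot}g$ is continuous from $H_0\times H_0$ to $H$.

(H4) The generator $A$ of $S$ is $d/dx$, with domain $\{h\in H\cap C^1\mid h'\in H\}$.

The no-arbitrage drift is $\alpha_{HJM}=\sum_j\mathcal S(\sigma^j,\sigma^j)$. We work in the Fréchet space $E=D(A^\infty)$, with norms $p_s(h)=\sum_{i\le s}\|A^ih\|$, and put $E_0=\{h\in E\mid A^ih\in H_0\text{ for all }i\ge0\}$. As in [8, Section 4], the volatilities do not depend on time, and the following assumptions hold throughout.

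(A1) $\sigma^j=\phi^j\circ\ell$, where $\ell$ is a continuous linear map from $H$ to a Banach space $B$ and $\phi^j:B\to E_0$ is smooth.

(A2) The map $\pi_1$ is onto, where
$$\pi_q=(\ell,\ell A,\dots,\ell A^q):E\to B^{q+1}.$$

(A3) At every point of $B$ the vectors $\phi^1,\dots,\phi^d$ are linearly independent.

(A4) $D(A)\ne H$.

For realizations of dimension greater than $d+1$, the classification in [8] also assumes

(A2′) $\pi_q$ is onto for every $q$.

There the maps $\pi_q$ are required to be open, which implies that they are onto.

By [6], local invariance of a submanifold for (1.1) amounts to tangency of the volatilities and of the Stratonovich drift

$$
\mu(h)=Ah+\alpha_{HJM}(h)-\frac12\sum_{j=1}^dD\sigma^j(h)\sigma^j(h).
$$

This motivates the following terminology.

**Definition 1.** *A* leaf *is a smooth immersion into $E$ of a finite-dimensional manifold, possibly with boundary, to which $\mu,\sigma^1,\dots,\sigma^d$ are tangent. It is* affine *if it has the form $(t,v)\mapsto u(t)+v$, with $t$ in an interval and $v$ in an open subset of a linear subspace of $E$. The model has a* generic $m$-dimensional realization *on an open set $U\subset E$ if every point of $U$ lies on an $m$-dimensional leaf.*

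In [8] a generic FDR is a *weak foliation*, which is a stronger notion. For each $h_0\in U$ one asks for a smooth family of leaves $\Psi(\cdot,w)$, indexed by an open subset of a Fréchet space, with $h_0=\Psi(z_0,w_0)$. The derivatives $D\Psi(z_0,w)$ must be isomorphisms onto $E$, and the tangent spaces of the leaves must form a distribution of constant rank. We prove necessity from the weaker notion and sufficiency for the stronger one.

Let $D_{LA}(h)$ be the space of values at $h$ of the Lie algebra generated by $\mu,\sigma^1,\dots,\sigma^d$. Björk and Svensson [4] characterized generic FDRs by the finite dimensionality of $D_{LA}$, on a space where $A$ is bounded. Filipović and Teichmann treated unbounded $A$ and classified the realizations [8, Lemma 8 and Propositions 1–3]; see also [9, 10, 11]. Their theorem has three parts.

- A generic FDR forces $D_{LA}$ to have finite constant dimension $k$ on some open set.
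- Necessarily $k\ge d+1$.
- If $k=d+1$ or (A2′) holds, then $D_{LA}$ is spanned by $\mu$ and $k-1$ constant vectors, whose span contains the volatilities. Thus the realization is affine.

We prove these statements in Theorems 1 and 2, and the converse in Theorem 3.

The proof in [8] develops flows, semiflows and a Frobenius theorem on Fréchet spaces. It then finds the constant vectors in two separate arguments, one for $k=d+1$ and one for general $k$. Each derives a linear differential equation for a basis, integrates it along paths in $B$, and changes the basis. Tappe [16] avoids the Fréchet space theory by assuming the affine form from the outset, and relies on [10] for its necessity. Krühner and Xu [15] derive affine geometry from a different hypothesis, compatibility with every diffusion coefficient.

We keep two observations from [8]: a bracket with $\mu$ raises the index $q$ of $\pi_q$ by one, and $A$ cannot factor through a Banach space. They are proved in Lemmas 1 and 2. The new step is Proposition 1, which handles all dimensions with one fixed basis. Once the affine form is known, the leaves can be written down directly. We therefore neither need nor reprove the abstract Frobenius theorem of [8].

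## 2. ANALYSIS ON $D(A^\infty)$

We use the following standard facts [5, Sections II.1 and II.5]. The operator $A$ is closed and $E$ is dense in $H$. The semigroup $S$ is strongly continuous on each Banach space $(D(A^s),p_s)$. For $\lambda$ in the resolvent set, $(\lambda-A)^s$ is an isomorphism from this space onto $H$, and it maps $E$ onto $E$.

A map is *smooth* if its iterated directional derivatives exist and are continuous. On Fréchet spaces this agrees with the notion used in [8], and the elementary rules of calculus hold [12, Part I]. A *field* is a smooth map from an open subset of $E$ to $E$. We write $\langle\cdots\rangle$ for the pointwise linear span, and

$$
\partial_vX=DX\cdot v\quad(v\in E),\qquad [X,Y]=DX\cdot Y-DY\cdot X .
$$

The identity $\mathcal S(f,g)'=\mathcal S(f',g)+\mathcal S(f,g')+g(0)f$ and induction show that $\mathcal S:E_0\times E_0\to E$ is continuous. Hence

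$$
\mu(h)=Ah+\Gamma(\ell h),\qquad \Gamma:B\to E\ \text{smooth}, \tag{2.1}
$$

where $\Gamma=\sum_j\big(\mathcal S(\phi^j,\phi^j)-\frac12D\phi^j\cdot\ell\phi^j\big)$.

Let the fields $X_1,\dots,X_n$ be linearly independent at $h_0$. Choose continuous linear functionals $\xi_j$ with $\xi_j(X_i(h_0))=\delta_{ij}$. The matrix $M_{ij}=\xi_j(X_i)$ is invertible near $h_0$, so the $X_i$ stay independent there. The *normalized basis*

$$
Y_i=\sum_j(M^{-1})_{ij}X_j\qquad\text{satisfies}\qquad \xi_j(Y_i)=\delta_{ij}. \tag{2.2}
$$

A field $X$ with values in $\langle X_1,\dots,X_n\rangle$ equals $\sum_j\xi_j(X)Y_j$, so its coefficients in either basis are smooth. For a smooth scalar function $c$ we have

$$
[\mu,cX]=c\,[\mu,X]-(Dc\cdot\mu)X. \tag{2.3}
$$

Thus, if the span contains every $[\mu,X_i]$, it contains $[\mu,X]$ for every field $X$ with values in it.

**Definition 2.** *A field has* order $q$ *if it equals $\psi\circ\pi_q$ for some smooth $\psi:B^{q+1}\to E$.*

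A field of order $q$ also has order $q+1$. Let $\mathfrak I$ be the smallest Lie algebra of fields on $E$ that contains $\sigma^1,\dots,\sigma^d$ and is stable under $[\mu,\cdot]$. Put $\mathcal V(h)=\{X(h)\mid X\in\mathfrak I\}$. Then $\mathbb R\mu+\mathfrak I$ is the Lie algebra generated by $\mu,\sigma^1,\dots,\sigma^d$, so

$$
D_{LA}(h)=\mathbb R\mu(h)+\mathcal V(h). \tag{2.4}
$$

**Lemma 1.** *Every field in $\mathfrak I$ has finite order.*

*Proof.* The $\sigma^j$ have order $0$. By the chain rule, linear combinations and brackets of fields of order $q$ have order $q$. If $X=\psi\circ\pi_q$, then

$$
[\mu,X](h)=\big(A+D\Gamma(\ell h)\ell\big)\psi(\pi_qh)-D\psi(\pi_qh)\big(\pi_qAh+\pi_q\Gamma(\ell h)\big),
$$

which has order $q+1$. □

**Lemma 2.** *Let $X_1,\dots,X_n$ have finite order and be linearly independent at $h_0$. Then $\mu\in\langle X_1,\dots,X_n\rangle$ cannot hold on a neighborhood of $h_0$.*

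*Proof.* Otherwise $Ah=\sum_ic_i(h)X_i(h)-\Gamma(\ell h)$ near $h_0$, with smooth $c_i$. Let $q$ be a common order of the $X_i$. Differentiating at $h_0$ expresses $Av$ as a continuous linear function of

$$
Rv=\big(\pi_qv,\ Dc_1(h_0)v,\dots,Dc_n(h_0)v\big)\in B^{q+1}\times\mathbb R^n .
$$

Since $R$ is continuous, $\|Rv\|\le Cp_s(v)$ for some $s$. Hence $p_s(Av)\le C'p_s(v)$ on $E$. Substituting $v=(\lambda-A)^{-s}w$ gives $\|Aw\|\le C''\|w\|$ for $w\in E$. As $E$ is dense and $A$ is closed, $D(A)=H$, contrary to (A4). □

## 3. INVARIANT DISTRIBUTIONS AND TRANSLATIONS

Write $N_q=\ker\pi_q$ for $q\ge0$, and $N_{-1}=E$.

**Proposition 1.** *Let $X_1,\dots,X_n$ be fields of order $q$ that are linearly independent on an open set $U$, and suppose that*

$$
[\mu,X_i]\in\langle X_1,\dots,X_n\rangle\quad\text{on }U,\qquad i=1,\dots,n.
$$

*If $\pi_{q+1}$ is onto, then the subspace $\langle X_1(h),\dots,X_n(h)\rangle$ is locally constant in $h\in U$.*

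*Proof.* Take a normalized basis $Y_1,\dots,Y_n$ on a convex neighborhood $U_0$ of a given point, and consider the linear space

$$
K=\{v\in E\mid \partial_vY_i=0\text{ on }U_0\text{ for all }i\}.
$$

We must show that $K=E$. The $Y_i$ depend on $h$ only through $\pi_qh$, so $N_q\subset K$. We claim that

$$
A(K\cap N_0)\subset K. \tag{3.1}
$$

By (2.3), $[\mu,Y_i]=\sum_jc_{ij}Y_j$ with smooth $c_{ij}$. Differentiate this identity in a direction $v\in K\cap N_0$, using $\partial_v[\mu,Y_i]=[\partial_v\mu,Y_i]+[\mu,\partial_vY_i]$. All $\partial_vY_j$ vanish, and by (2.1) $\partial_v\mu$ is the constant field $Av$. We obtain

$$
-\partial_{Av}Y_i=\sum_j(\partial_vc_{ij})\,Y_j .
$$

Each $\xi_j$ annihilates the left side, because $\xi_j(Y_i)$ is constant. Hence all $\partial_vc_{ij}$ vanish, and so does $\partial_{Av}Y_i$. This proves (3.1).

Now suppose that $N_s\subset K$ for some $0\le s\le q$, and let $w\in N_{s-1}$. Choose $v$ with

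$$
\pi_{s+1}v=(0,\dots,0,\ell A^sw).
$$

Then $v$ and $w-Av$ both lie in $N_s\subset K\cap N_0$. By (3.1), $w=(w-Av)+Av\in K$. Thus $N_{s-1}\subset K$, and descending from $s=q$ gives $K=E$. □

**Remark 1.** In linear control theory, a subspace with property (3.1) is called *conditioned invariant* for the pair $(\ell,A)$; see Basile and Marro [2]. The normalization (2.2) is the usual affine chart of a Grassmannian, familiar from textbook proofs of the classical Frobenius theorem.

## 4. CLASSIFICATION OF FINITE-DIMENSIONAL REALIZATIONS

**Theorem 1.** *Suppose that $D_{LA}$ has constant finite dimension $k$ on a non-empty connected open set $U\subset E$.*

i) *We have $k\ge d+1$, and $\mu(h)\notin\langle\sigma^1(h),\dots,\sigma^d(h)\rangle$ for all $h\in U$.*

ii) *If $k=d+1$, or if (A2′) holds, there is a subspace $V\subset E$ of dimension $k-1$ such that, for all $h\in U$ and all $j$,*

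$$
D_{LA}(h)=\mathbb R\mu(h)\oplus V,\qquad \sigma^j(h)\in V,\qquad D\mu(h)V\subset V. \tag{4.1}
$$

*Proof.* Fix $h_0\in U$, and choose $X_1,\dots,X_n\in\mathfrak I$ whose values at $h_0$ form a basis of $\mathcal V(h_0)$. By (2.4), $n$ is $k-1$ or $k$. If $n=k$, these fields span $D_{LA}$ near $h_0$, which Lemmas 1 and 2 exclude. So $\dim\mathcal V=k-1$ and $\mu\notin\mathcal V$ throughout $U$. Since $\mathcal V$ contains the $d$ independent volatilities, i) follows.

The $X_i$ now span $\mathcal V$ near $h_0$, and the brackets $[\mu,X_i]\in\mathfrak I$ take values in $\mathcal V$. Let $q$ be a common order of the $X_i$. If $k=d+1$, we may take $X_i=\sigma^i$ and $q=0$. In both cases of ii), $\pi_{q+1}$ is onto. By Proposition 1, $\mathcal V$ is locally constant, so it equals a fixed space $V$ on $U$. Finally, for a constant field $\Lambda\in V$, (2.3) gives $D\mu\cdot\Lambda=[\mu,\Lambda]\in V$. □

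Integrating the last relation in (4.1) along a segment gives

$$
\mu(h+v)-\mu(h)\in V\qquad\text{whenever } v\in V\text{ and }[h,h+v]\subset U. \tag{4.2}
$$

Consequently, if $u'=\mu(u)$ and $u(0)\in U$, then for small $t$ and small $v\in V$ the map

$$
(t,v)\mapsto u(t)+v \tag{4.3}
$$

is an affine leaf. Indeed, its tangent space is $\mathbb R\mu(u(t))\oplus V=D_{LA}(u(t)+v)$.

**Theorem 2.** *Suppose that the model has a generic $m$-dimensional realization on a non-empty open set $U$.*

i) *We have $\dim D_{LA}\le m$ on $U$, and this dimension is locally constant on a dense open subset $U'$. In particular $m\ge d+1$.*

ii) *If $m=d+1$, or if (A2′) holds, then (4.1) holds on each component of $U'$. Through each of its interior points in $U'$, any leaf contains an affine leaf (4.3). If its dimension is the minimal possible one, $\dim D_{LA}$, it coincides locally with this affine leaf.*

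*Proof.* i) Let $\gamma$ be a leaf. A field $X$ tangent to it satisfies $X\circ\gamma=D\gamma\cdot x$ for a vector field $x$ on the parameter manifold, and $x$ is smooth by the matrix inversion used for (2.2). For two such fields, the chain rule and the symmetry of $D^2\gamma$ give

$$
[X,\tilde X]\circ\gamma=D\gamma\cdot[x,\tilde x].
$$

So $D_{LA}$ is tangent to every leaf, and $\dim D_{LA}\le m$ on $U$. Linear independence is an open condition. Hence, in any non-empty open subset of $U$, the points where $\dim D_{LA}$ is largest form a non-empty open set. This gives $U'$, and Theorem 1 gives $m\ge d+1$.

ii) Theorem 1 ii) applies on each component of $U'$. Let $\Lambda_1,\dots,\Lambda_{k-1}$ be a basis of $V$. The fields $\mu,\Lambda_1,\dots,\Lambda_{k-1}$ lie in $D_{LA}$, so they correspond to vector fields on the finite-dimensional parameter manifold of any leaf $\gamma$. Starting from an interior point, follow the first for time $t$ and then the others for times $v_1,\dots,v_{k-1}$. This defines a smooth map $\theta$ near $0\in\mathbb R^k$ with

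$$
\gamma(\theta(t,v))=u(t)+\sum_iv_i\Lambda_i,\qquad u'=\mu(u).
$$

The right side is an immersion, hence so is $\theta$. If $\gamma$ has dimension $k$, then $\theta$ is a local diffeomorphism. □

This completes the classification. For the converse we need integral curves of $\mu$, which the usual semilinear theory in Banach spaces provides.

**Lemma 3.** *Every $h_0\in E$ has a neighborhood $U_0$ such that, for some $T>0$, there is a smooth map $u:[0,T]\times U_0\to E$ with $\partial_tu=\mu(u)$ and $u(0,h)=h$.*

*Proof.* The map $F=\Gamma\circ\ell$ is smooth from $H$ to every $D(A^s)$. Composition with $F$ is therefore smooth between the corresponding Banach spaces of continuous curves [1, Section 2.4]. For small $T$ and for $h$ near $h_0$ in $H$, the right side of

$$
u(t)=S(t)h+\int_0^tS(t-\tau)F(u(\tau))\,d\tau
$$

is a uniform contraction on a small ball about the constant curve $h_0$ in $C([0,T];H)$. By the implicit function theorem in Banach spaces, its fixed point depends smoothly on $h$.

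Insert the fixed point into the right side. This shows that $h\mapsto u(\cdot,h)$ is smooth from $D(A^s)$ to $C([0,T];D(A^s))$ for every $s$, with the same $T$ and the same $H$-neighborhood of $h_0$. For $h\in E$ the curve $F(u)$ is continuous in $D(A^{s+1})$, so we may differentiate in $D(A^s)$ and obtain $\partial_tu=\mu(u)$. Then $\partial_t^iu=\mu_i(u)$, where $\mu_1=\mu$ and $\mu_{i+1}=D\mu_i\cdot\mu$. Hence all mixed derivatives of $u$ exist and are continuous. □

**Theorem 3.** *In the situation of Theorem 1 ii), the affine leaves (4.3) form a weak foliation of rank $k$ on $U$. For each $h\in U$ there is a $V$-valued, possibly time-inhomogeneous diffusion $Z$ with $Z_0=0$ such that*

$$
r_t=u(t,h)+Z_t
$$

*is a strong solution of (1.1) up to a positive stopping time.*

*Proof.* Given $h_0\in U$, choose a closed complement $E''$ of $D_{LA}(h_0)$. For small $t\ge0$, $v\in V$ and $w\in E''$, set

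$$
\Psi(t,v,w)=u(t,h_0+w)+v .
$$

This is a smooth family of leaves (4.3), with tangent distribution $D_{LA}$. Its derivative at $(0,0,w)$ is

$$
(t,v,w')\mapsto t\mu(h_0+w)+v+w'.
$$

For small $w$ this is an isomorphism, because $\mu(h_0+w)$ stays outside the closed hyperplane $V\oplus E''$.

Put $\nu=A+\alpha_{HJM}$. On $U$ the $\sigma^j$ are $V$-valued, hence so is $\nu-\mu=\frac12\sum_jD\sigma^j\cdot\sigma^j$. By (4.2),

$$
b(t,v)=\nu(u(t,h)+v)-\mu(u(t,h))\in V
$$

for small $t$ and $v\in V$. The equation

$$
dZ_t=b(t,Z_t)\,dt+\sum_j\sigma^j(u(t,h)+Z_t)\,dW^j_t,\qquad Z_0=0,
$$

has smooth coefficients in the finite-dimensional space $V$, so it has a local solution. Adding $du=\mu(u)\,dt$ gives (1.1). □

**Remark 2.** The last construction is the standard one for affine realizations; compare [3, 9, 16].

## 5. SHORT RATE MODELS AS AFFINE LEAVES

As an illustration we recover a known result on short rate models [14, 4, 9]. Let $d=1$ and $\ell h=h(0)$.

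Here (A2′) is automatic. Otherwise a non-trivial relation $\sum_ia_ih^{(i)}(0)=0$ would hold on $E$. By shift invariance, all of $E$ would solve one linear ordinary differential equation. Then $E$ would be finite-dimensional and equal to $H$, contrary to (A4).

By Theorem 2 there is no generic one-dimensional realization. This is the conjecture of Björk and Svensson that was settled in [8]. Suppose there is a generic two-dimensional one. On a component of $U'$ we have $V=\langle\Lambda\rangle$ and $\sigma(h)=\rho(h(0))\Lambda$. With $a=\rho^2$, the last condition in (4.1) reads

$$
\Lambda'+a'(y)\,\Lambda(0)\,\mathcal S(\Lambda,\Lambda)=\beta(y)\Lambda
$$

for $y$ in an open interval and some scalar $\beta(y)$.

If $\Lambda(0)=0$, this equation forces $\Lambda=0$. So $\Lambda(0)\neq0$. The function $\mathcal S(\Lambda,\Lambda)$ is non-zero and vanishes at $0$, so it is linearly independent of $\Lambda$. Therefore $a'$ and $\beta$ are constant. The cases $a'=0$ and $a'\ne0$ are the Hull–White extensions of the Vasicek and Cox–Ingersoll–Ross models, respectively.

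## REFERENCES

[1] R. Abraham, J. E. Marsden and T. Ratiu, *Manifolds, Tensor Analysis, and Applications*, 2nd ed., Springer, 1988.

[2] G. Basile and G. Marro, Controlled and conditioned invariant subspaces in linear system theory, *J. Optim. Theory Appl.* 3 (1969), 306–315.

[3] T. Björk and C. Landén, On the construction of finite dimensional realizations for nonlinear forward rate models, *Finance Stoch.* 6 (2002), 303–331.

[4] T. Björk and L. Svensson, On the existence of finite-dimensional realizations for nonlinear forward rate models, *Math. Finance* 11 (2001), 205–243.

[5] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[6] D. Filipović, Invariant manifolds for weak solutions to stochastic equations, *Probab. Theory Related Fields* 118 (2000), 323–341.

[7] D. Filipović, *Consistency Problems for Heath–Jarrow–Morton Interest Rate Models*, Lecture Notes in Math. 1760, Springer, 2001.

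[8] D. Filipović and J. Teichmann, Finite-dimensional realizations for stochastic equations in the HJM-framework, arXiv:math/0106155 (2001).

[9] D. Filipović and J. Teichmann, On finite-dimensional term structure models, arXiv:math/0201204 (2002).

[10] D. Filipović and J. Teichmann, Existence of invariant manifolds for stochastic equations in infinite dimension, *J. Funct. Anal.* 197 (2003), 398–432.

[11] D. Filipović and J. Teichmann, On the geometry of the term structure of interest rates, *Proc. R. Soc. Lond. A* 460 (2004), 129–167.

[12] R. S. Hamilton, The inverse function theorem of Nash and Moser, *Bull. Amer. Math. Soc.* 7 (1982), 65–222.

[13] D. Heath, R. Jarrow and A. Morton, Bond pricing and the term structure of interest rates: a new methodology for contingent claims valuation, *Econometrica* 60 (1992), 77–105.

[14] A. Jeffrey, Single factor Heath–Jarrow–Morton term structure models based on Markov spot interest rate dynamics, *J. Financial Quant. Anal.* 30 (1995), 619–642.

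[15] P. Krühner and S. Xu, Statistically consistent term structures have affine geometry, arXiv:2308.02246 (2023).

[16] S. Tappe, An alternative approach on the existence of affine realizations for HJM term structure models, *Proc. R. Soc. A* 466 (2010), 3033–3060.
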